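# Cryptanalysis of a chaos-based Substitution Permutation Network with a minimal number of chosen images

Claude

*Autonomous unpublished manuscript*

**Abstract.** The colour image cipher of Wang, Teng and Qin was broken by Arroyo, Diaz and Rodriguez with six chosen images, and by Li et al. with five. We show that four are enough at practical sizes. At the benchmark size $256\times256$, three succeed with probability above $0.9$, and no attack that is independent of the chaotic generator can succeed with two. We then repeat the substitution of this cipher for any fixed number of rounds, with independent random permutations. For images of $L$ pixels, the known generic attack takes $L+1$ chosen images. We prove that $\Theta(\log L)$ are necessary and sufficient.

## 1. Introduction

Many chaotic image ciphers alternate a secret shuffling of the pixels with a chained substitution. The scheme of Wang, Teng and Qin [1] is one round of such a Substitution Permutation Network (SPN), acting on $L=3MN$ bytes. Arroyo, Diaz and Rodriguez [2] broke it for $M=N=256$ with two constant images for the substitution and four further images for the shuffling. Li et al. [3] used $2+\lceil\log_{256}L\rceil$ images, the smallest count known to us. This is five images at $256\times256$ and six at $3840\times2160$. (We could not consult a further analysis by Tu, Liao and Xiang [4].)

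The term $\lceil\log_{256}L\rceil$ is the usual cost of labelling all the pixels of a permutation-only cipher [5]. We go below this count by combining two ideas. One image can expose the substitution and carry labels at the same time, and the rows of the image can be identified by their histograms.

Less is known for several rounds. Chen, Chen and Zhou [6] showed that networks based on modular addition are affine, so that $L+1$ chosen ciphertexts break any number of rounds. The same argument works with chosen plaintexts. The chain attack of Wang and Yu [7] also perturbs each position in turn, and it concerns substitutions without the delayed plaintext term used in [1]. We reduce the data for any fixed number of rounds from linear to logarithmic in $L$.

Like the attacks in [2, 3], ours make no use of the way in which the logistic map generates the permutations and keystreams. Our lower bounds refer to attacks of this kind. All the results are proved, and no experiments are reported.

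Sec. 2 describes the cipher and its multi-round version, and Sec. 3 isolates three weaknesses of the design. Sec. 4 deals with one round and Sec. 5 with several. Sec. 6 summarizes the results and their limits.

## 2. Description of the encryption scheme

We call each byte of a colour image a *pixel*, and each row of a colour band a *line*. A plain-image thus has $3M$ lines of $N$ pixels. Encryption has four stages [1–3].

1. *Permutation of rows.* A secret permutation $P_R$ arranges the lines in $M$ groups of three. Each group is concatenated into a row of length $3N$.
2. *Permutation of columns.* Each of these rows is shuffled by its own secret permutation. We write $P_C$ for this family of permutations and $X$ for the resulting $M\times3N$ matrix. The three blocks of $N$ columns of $X$ are its bands.
3. *Selection.* A secret sequence $S\in\{0,1,2\}^L$ contains each symbol $MN$ times. At step $i$ the next unread pixel of band $S(i)$ is taken, in raster order. Its value is $x(i)$.
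4. *Substitution.* With a secret keystream $B$ and $x(0)=y(0)=0$,
$$y(i)=y(i-1)+x(i)+x(i-1)+B(i)\pmod{256}.\tag{1}$$
The value $y(i)$ is written where $x(i)$ was read.

We denote the encryption map by $E$. An *equivalent key* is a description of $E$ that allows every image to be encrypted and decrypted.

The sequence $S$ comes from pseudo-random ternary symbols, and a symbol that points to an exhausted band is redirected to the next available one. When we state probabilities over $S$, we take these symbols to be independent and uniform, as in [3].

Let $i^-$ be the last step before $i$ that selects the same band, or $0$ if there is none. The pixel read at step $i$ has waited $m=i-i^--1$ steps. A band that is not exhausted is selected with conditional probability at least $1/3$. Hence, for each position of $X$,
$$\Pr[m\ge k]\le(2/3)^k.\tag{2}$$

The *$r$-round network* on $L$ pixels is
$$E=P_rF_rP_{r-1}\cdots P_1F_1P_0,\tag{3}$$
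where each $P_j$ permutes the pixels and each $F_j$ applies Eq. (1) with its own keystream. The cipher of [1] has this form with $r=1$. For $r\ge2$ we take $P_0,\dots,P_{r-1}$ to be independent and uniformly random, as an ideal key schedule would make them. The permutation $P_r$ and the keystreams are arbitrary.

## 3. Design weaknesses

### 3.1. The difference image is a clock

By Eq. (1), the pixel of $E(I)-E(0)$ written at step $i$ is the residue modulo 256 of the integer
$$z(i)=x(i)+2\sum_{k<i}x(k).\tag{4}$$
Once $S$ is known, $E(0)$ gives $B$, and the matrix $X$ of any image can be computed from its cipher-image.

In [2, 3], $S$ is found with a constant image $I$. In fact it is enough that $z$ increases slowly. With $z(0)=0$, put
$$\Delta(i)=z(i)-z(i^-)=x(i^-)+2\sum_{i^-<k<i}x(k)+x(i).$$

**Lemma 1.** *If $I$ has no zero pixel and $\Delta(i)\le256$ for all $i$, then $E(I)-E(0)$ yields $S$ and the matrix $X$ of $I$ in time $O(L)$.*

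*Proof.* Along each band, the successive differences of $z$ lie in $\{1,\dots,256\}$ and are known modulo 256. So the integers $z(i)$ are known at all positions. Since $z(i)-z(i-1)=x(i)+x(i-1)>0$, merging the three increasing lists gives $S$. The same identity then gives $x$ recursively. ∎

### 3.2. The column permutations preserve histograms

The histogram of a row of $X$ is the sum of the histograms of three lines. We call a plain-image a *census image* if

- no value occurs more than 85 times in a line, and
- the sum of the histograms of any three distinct lines determines those lines.

**Lemma 2.** *Given $S$, $E(0)$ and the matrix $X$ of a census image, one more chosen image yields an equivalent key.*

*Proof.* The row histograms of $X$ reveal the three lines of every group. In a group, at most 255 pixels share a value of the census image. We give these pixels distinct byte values in the new image, and compute its matrix $X$ from the cipher-image. The two values seen at a position now identify the pixel of the group that was sent there. ∎

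### 3.3. The lowest bit planes are barely mixed

Follow the pixel positions through the permutations in Eq. (3), and write $b<_ja$ if $F_j$ processes $b$ before $a$. The orders $<_1,\dots,<_r$ are independent and uniformly random. Let $T_j[a,b]=[b<_ja]$, where a bracketed statement is $1$ if true and $0$ otherwise, and let $\Pi=P_r\cdots P_0$. By Eq. (4),
$$E(I)-E(0)=\Pi\,(\mathrm{Id}+2T_r)\cdots(\mathrm{Id}+2T_1)\,I\pmod{256}.\tag{5}$$
Therefore $\Pi$, $E(0)$ and the $r$ orders form an equivalent key.

Modulo 2, the right-hand side is $\Pi I$. Thus the $\lceil\log_2L\rceil$ bit planes of the pixel index, used as plain-images, reveal $\Pi$. Modulo 4, it is $\Pi(I+2WI)$, where
$$W[a,b]=\sum_{j=1}^r[b<_ja]\pmod 2.\tag{6}$$
Each further binary plain-image $I$ gives the product $WI$ over $\mathbb F_2$.

## 4. Security analysis of the one-round scheme

### 4.1. Four images for practical sizes

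**Theorem 1.** *Let $M\le2^{19}$ and $128\le N\le21630$. Four chosen images yield an equivalent key for all $P_R$, $P_C$ and $B$, provided that no pixel waits 128 steps or more. This proviso fails with probability less than $3\cdot10^{-23}L$.*

*Proof.* The first two images are the constants $0$ and $1$. For the second we have $\Delta\le2m+2\le256$, so Lemma 1 gives $S$. The probability bound follows from Eq. (2).

The third image is a census image. Number the lines by integers $0\le t<2^{21}$. Let $d_0,\dots,d_{125}$ be the 21 bits of $t$, the 42 bits of $t^2$ and the 63 bits of $t^3$. Pixel $k$ of line $t$ gets the value $2k+d_k$, for $k\le125$. The other pixels run cyclically through $0,\dots,255$, in the same way in every line. No value occurs more than $1+\lceil(N-126)/256\rceil\le85$ times in a line.

Take the histogram of three lines and subtract the known contribution of the cyclic pixels. The count of the value $2k+1$ is then the sum of the three bits $d_k$. This gives $\sum t$, $\sum t^2$ and $\sum t^3$, which determine the three lines by Newton's identities. Lemma 2 supplies the fourth image. ∎

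The proviso is essentially the one needed in [3]. The attack takes $O(L+M^2)$ operations.

### 4.2. Three images for size $256\times256$

To save another image we build a census image that also satisfies Lemma 1. Its values must be small enough to keep $\Delta\le256$, and varied enough to identify 768 lines. We use two published results.

- *Bose and Chowla* [8]. For each prime $p$ there are $p$ integers in $[1,p^3-1]$ such that the sum of any three of them determines the summands up to order.
- *Joag-Dev and Proschan* [9]. The entries of independently and uniformly shuffled lists are negatively associated. In particular, the expectation of a product of nonnegative increasing functions of distinct entries is at most the product of their expectations.

**Theorem 2.** *Let $M=N=256$. For all $P_R$, $P_C$ and $B$, three chosen images yield an equivalent key with probability greater than $0.9$. The probability is over $S$ and the random choices of the attacker.*

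*Proof.* We first encode a 32-bit integer as the histogram of a line. Start with 85 pixels of each of the values 1, 2 and 3, and one pixel of value 4. Split the integer into twelve digits with the lengths in the table. A digit $d$ labelled $u\to v$ turns $d$ pixels of value $u$ into pixels of value $v$. Put $\theta=1.15$.

| Digit | Bits | $\theta^v-\theta^u$, rounded up | Digit | Bits | $\theta^v-\theta^u$, rounded up |
|---|---|---|---|---|---|
| $1\to4$ | 4 | 0.5991 | $3\to8$ | 2 | 1.5382 |
| $2\to4$ | 4 | 0.4266 | $3\to9$ | 2 | 1.9971 |
| $3\to4$ | 5 | 0.2282 | $3\to10$ | 2 | 2.5247 |
| $3\to5$ | 4 | 0.4905 | $3\to11$ | 1 | 3.1316 |
| $3\to6$ | 3 | 0.7922 | $3\to12$ | 1 | 3.8294 |
| $3\to7$ | 3 | 1.1392 | $3\to13$ | 1 | 4.6320 |

At most 72 pixels leave the value 3, and at most 62 end with the value 4. All the counts therefore lie between 0 and 85.

In the histogram of three lines, the counts of the values $1,2,5,\dots,13$ give eleven of the twelve digit sums. The count of the value 4 then gives the last one. Hence this histogram determines the sum of the three encoded integers.

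Next we choose the integers. Define the *cost* of an integer as $\sum d\,(\theta^v-\theta^u)$ over its digits. The costs of $c$ and of its complement $2^{32}-1-c$ add up to the cost of $2^{32}-1$, which is less than $73.2$ by the table.

Take a Bose–Chowla set for the prime $p=1543$, noting that $p^3<2^{32}$. The complements of its elements also have distinct triple sums. One of these two sets has at least 772 elements of cost less than $36.6$. We assign 768 of them to the lines, and shuffle the pixels of each line uniformly and independently. The result is a census image without zero pixels.

For the initial histogram, $85(\theta+\theta^2+\theta^3)+\theta^4<341.2$. So the value $x$ of any given pixel satisfies
$$\mathbb E\,\theta^{x}\le\frac{341.2+36.6}{256}<\varphi:=1.476,\qquad \mathbb E\,\theta^{x/2}\le\sqrt\varphi .$$

Now fix a position of $X$ and condition on $S$. The corresponding $\Delta$ involves $m$ pixels with weight 2 and at most two pixels with weight 1. These pixels are distinct and do not depend on the attacker's shuffles. Negative association gives $\mathbb E[\theta^{\Delta/2}\mid S]\le\varphi^{m+1}$.

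By Eq. (2), $m$ is stochastically dominated by a geometric variable, so
$$\mathbb E\,\theta^{\Delta/2}\le\sum_{k\ge0}\frac13\Big(\frac23\Big)^k\varphi^{k+1}=\frac{\varphi}{3-2\varphi}.$$
Markov's inequality and a union bound over the positions yield
$$\Pr[\text{some }\Delta\ge257]\le\frac{L\,\varphi}{(3-2\varphi)\,\theta^{128.5}}<\frac{196608\cdot30.75}{6.3\cdot10^7}<0.1.\tag{7}$$

Outside this event, the zero image and the census image give $S$ and $X$ by Lemma 1. Lemma 2 supplies the third image. ∎

The three lines of a group are found with 768 look-ups in a precomputed table of sums of pairs.

### 4.3. Two images are not enough

**Theorem 3.** *Let $N\ge256$, and let $P_C$ and $B$ be independent and uniform. Even if $P_R$ and $S$ are fixed and public, an adaptive attack with two chosen images finds an equivalent key with probability at most $(e/3)^L$. For $M=N=256$ this is less than $2^{-27000}$.*

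*Proof.* By Sec. 3.1, different pairs $(P_C,B)$ give different maps $E$. There are $((3N)!)^M\,256^L\ge(3N/e)^L\,256^L$ such pairs. With its random choices fixed, the attack has at most $256^{2L}$ possible outputs. It therefore succeeds with probability at most $(256e/(3N))^L$. ∎

Theorems 2 and 3 show that the data complexity at $256\times256$ is exactly three.

If the first two stages are replaced by an unrestricted pixel permutation, the answer at this size is exactly four. For the attack, take the zero image, a uniformly shuffled image with 65536 pixels of each value 1, 2 and 3, and two images that number the pixels of each value. The argument for Eq. (7), with $\theta=1.2$ and $\varphi=1.456$, bounds the failure probability by $3\cdot10^{-4}$. For the lower bound, the count above with $L!$ permutations limits the success of three images to $(65536e/L)^L=(e/3)^L$.

## 5. Security analysis of the multi-round network

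**Theorem 4.** *Fix $r\ge2$ and $0<\delta<1$. There is a constant $C$ such that, for all large $L$, an attack with $C\log_2L$ chosen images and $CL^3$ operations finds an equivalent key of the $r$-round network with probability at least $1-\delta$. Conversely, any attack that succeeds with probability at least $1/2$ needs $r\log_{256}(L/e)-o(1)$ chosen images.*

By Sec. 3.3, the task is to recover $r$ orders from products $WI$. This is a problem in the matrix-vector query model of [10]. The idea is to find pairs of sets between which all the orders but one are trivial. On such a pair, $W$ is essentially the matrix of a half graph, whose recovery from single entries is studied in [11]. We recover it with random fingerprints instead.

Implied constants may depend on $r$ and $\delta$.

### 5.1. Properties of random orders

Let $u_j(a)$ be the rank of pixel $a$ in order $j$, divided by $L$. Put
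$$\varepsilon=\frac1{32r},\qquad c_t=\frac t{2r}=16\varepsilon t,\qquad n=\Big\lceil\varepsilon^{-r}\ln\frac{24r^3}{\delta}\Big\rceil,\qquad \ell=\lceil2\varepsilon^{-r}\ln L\rceil .$$
We use the following terms.

- The *sample* consists of the first $n$ pixels of the image.
- An *end pixel* of an order is one of its first $\ell$ or last $\ell$ pixels.
- Two pixels are *close* in an order if their ranks differ by at most $2\ell$.
- A pair is *double* if it is close in at least two orders.

**Lemma 3.** *The following hold together with probability at least $1-2\delta/3-o(1)$.*

*(a) For all $i,t\le r$, $l\le2r-1$ and $s\in\{\pm2\varepsilon,\pm5\varepsilon\}$, some sample pixel $p$ has $|u_i(p)-c_t-s|\le\varepsilon$ and $|u_h(p)-c_l|\le\varepsilon$ for all $h\ne i$.*

*(b) For all $j,t\le r$, any $\ell$ consecutive pixels of order $j$ include one with $|u_i-c_t|<\varepsilon$ for all $i\ne j$.*

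*(c) No pixel is an end pixel of two orders.*

*(d) No pair is close in three orders, and no pixel lies in two double pairs.*

*(e) At most $3r^2/\delta$ pairs are adjacent in two orders.*

*Proof.* Reveal the ranks one pixel at a time. While only $o(L)$ pixels have been revealed, the next value of $u_i$ falls in a given subinterval of $(0,1)$ of length $2\varepsilon$ with probability at least $\varepsilon$. This holds independently for different $i$.

Each of the at most $8r^3$ requirements in (a) thus fails with probability at most $\exp(-n\varepsilon^r)\le\delta/(24r^3)$. Conditioning on order $j$, each of the at most $r^2L$ requirements in (b) fails with probability at most $\exp(-\ell\varepsilon^{r-1})\le L^{-2}$.

The expected number of violations of (c) is $O(\ell^2/L)$. For (d) it is $O(L^2(\ell/L)^3+L^3(\ell/L)^4)=o(1)$. The expected number of pairs in (e) is at most $\binom r2\binom L2(2/L)^2<r^2$, and Markov's inequality applies. ∎

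From now on we assume (a)–(e).

### 5.2. The chosen images

The first batch of images gives $E(0)$ and $\Pi$. It also includes the $n$ images with a single 1 at a sample pixel, which give the corresponding columns of $W$.

Group the pixels $a$ into *classes* according to their entries $W[a,p]$ in these columns. The entries depend only on how many sample pixels precede $a$ in each order. Hence there are at most $(n+1)^r$ classes.

The second batch has three parts.

1. Each pixel $b$ gets an independent uniform *short tag* $\xi_b\in\mathbb F_2^{\lambda}$, where $\lambda=\lceil4\log_2L\rceil$. For each class we encrypt the $\lambda$ binary images that carry the tags on that class and vanish elsewhere. By addition we obtain, for every union $Z$ of classes and every pixel $a$,
$$Y_Z(a)=\sum_{b\in Z}W[a,b]\,\xi_b .$$
2. Each pixel gets an independent uniform *long tag* $\eta_b$ of $4r\ell+\lceil2\log_2L\rceil$ bits. In the same way we obtain $\sum_bW[a,b]\,\eta_b$ for every $a$.
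3. We encrypt $\lceil\log_2L\rceil$ uniformly random *test images*.

This makes $O(\log L)$ images, and no others are needed.

The attacker now guesses one sample pixel for each requirement in (a), and one orientation bit for each pair $(j,t)$. The number of possible guesses does not depend on $L$, and all of them are tried. We follow the correct guess, in which the first suitable sample pixel is taken for each requirement. The sets built from it below do not depend on the tags.

### 5.3. Isolating one round

Fix $i,t\le r$ and $w\in\{2\varepsilon,5\varepsilon\}$. Let $p_l^\pm$ be the pixels given by (a) for $s=\pm w$, and expand $W[a,p_l^+]+W[a,p_l^-]$ by Eq. (6).

Order $i$ contributes 1 if $|u_i(a)-c_t|<w-\varepsilon$, and 0 if $|u_i(a)-c_t|>w+\varepsilon$. An order $h\ne i$ contributes 0 unless $|u_h(a)-c_l|\le\varepsilon$, and this happens for at most one $l$. So for at least $r$ of the $2r-1$ indices $l$, only order $i$ contributes.

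Let $R(i,t,w)$ be the set of pixels for which the majority of these $2r-1$ sums is 1. It is a union of classes, and
$$\{|u_i-c_t|<w-\varepsilon\}\subseteq R(i,t,w)\subseteq\{|u_i-c_t|\le w+\varepsilon\}.$$
Define
$$G_{j,t}=\bigcap_{i\ne j}R(i,t,2\varepsilon),\qquad H_{j,t}=\bigcap_{i\ne j}R(i,t,5\varepsilon)^{\mathrm c}.$$
These sets have four properties.

1. For $i\ne j$, we have $|u_i-c_t|\le3\varepsilon$ on $G_{j,t}$ and $|u_i-c_t|\ge4\varepsilon$ on $H_{j,t}$.
2. For $t'\ne t$ we have $G_{j,t'}\subseteq H_{j,t}$, because the points $c_t$ are $16\varepsilon$ apart.
3. For each $j$, every pixel lies in some $H_{j,t}$. Its $r-1$ other coordinates cannot meet all $r$ disjoint intervals $[c_t-6\varepsilon,c_t+6\varepsilon]$.
4. Any $\ell$ consecutive pixels of order $j$ meet every $G_{j,t}$, by (b). By property 2 they also meet every $H_{j,t}$.

Write $G=G_{j,t}$ and $H=H_{j,t}$. For $a\in H$ and $g\in G$,
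$$W[a,g]=[g<_ja]+\gamma(a),\qquad W[g,a]=W[a,g]+r\pmod2.\tag{8}$$
Here $\gamma(a)=\sum_{i\ne j}[g<_ia]$, which does not depend on $g$ by property 1.

### 5.4. Sorting the pixels approximately

In order $j$, the pixels of $H$ cut $G$ into maximal runs $G_1<_j\dots<_jG_\nu$. By property 4, $\nu\ge4$ for large $L$. We shall need that $O(L^3)$ specified nonempty sets of short tags all have nonzero sum. This fails with probability $O(L^32^{-\lambda})=o(1)$.

*Finding the runs.* By Eq. (8), for $g\in G$ the value $Y_H(g)$ is a constant plus the sum of the tags of the pixels of $H$ that follow $g$. Two pixels of $G$ therefore have the same value exactly when they lie in the same run. This gives the runs, but not yet their order.

*Ordering the runs.* Put
$$\sigma_k=\sum_{g\in G_k}\xi_g,\qquad v_k=\sigma_1+\dots+\sigma_k,\qquad v_0=0,\qquad \tau=v_\nu .$$
The attacker knows $\tau$ and the sum belonging to each run. If $a\in H$ follows exactly $k$ runs, then
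$$Y_G(a)=v_k+\gamma(a)\,\tau.\tag{9}$$
Since the runs are maximal, each $k=1,\dots,\nu-1$ occurs. Modulo $\tau$, the observed values together with $0$ are thus $v_0,\dots,v_{\nu-1}$.

Treat the $\sigma_k$ for a moment as formal variables. Then these $\nu$ values are distinct modulo $\tau$, and $v_h+v_{h'}\equiv\sigma_k$ holds only when $\{h,h'\}=\{k-1,k\}$ modulo $\nu$. Any further coincidence, or $\tau=0$, would make one of $O(L^3)$ nonempty sets of tags sum to zero, which we have excluded.

Join two values when they differ modulo $\tau$ by the sum of a run. The resulting graph is a cycle whose edges are labelled by the runs. Starting from $0$, it lists them in their true order or in reverse, and the guessed bit settles which.

By Eq. (9), each $a\in H$ is now compared in order $j$ with all of $G$, unless $Y_G(a)\in\{0,\tau\}$. Such an exceptional pixel precedes or follows all of $G$. By property 4 it is an end pixel of order $j$.

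*Extending by transitivity.* Suppose that $a<_jb$ are not close in order $j$. By property 3, $a\in H_{j,t}$ and $b\in H_{j,t'}$ for some $t,t'$. At least $2\ell$ pixels lie between them, so property 4 gives
$$a<_jg<_jg'<_jb,\qquad g\in G_{j,t},\quad g'\in G_{j,t'}.$$
If $t=t'$, we use only $a<_jg<_jb$. Otherwise $g'\in H_{j,t}$ by property 2. In both cases every link compares a pixel of some $G$ with a pixel of the matching $H$. If neither $a$ nor $b$ is an end pixel of order $j$, no link is exceptional. The transitive closure of the known comparisons then contains $a<_jb$.

*The exceptional pixels.* Let $a\in H_{j,t}$ be exceptional, and take any $g\in G_{j,t}$ and $i\ne j$. By (c), $a$ is not an end pixel of order $i$. By property 1, $g$ is not one either, and their ranks differ by at least $\varepsilon L>2\ell$. So their comparison in order $i$ is already known.

This gives $\gamma(a)$, and Eq. (9) then tells whether $k=0$ or $k=\nu$. All the links are now available. After a second transitive closure, we know in every order the comparison of every pair that is not close in that order.

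### 5.5. Completing the key

In row $a$ of $W$, only entries at pixels close to $a$ in some order can still be unknown. There are at most $4r\ell$ such pixels. Their long tags are linearly independent, except with probability at most $L^{-2}$. The sum $\sum_bW[a,b]\eta_b$ then determines these entries. Taking all rows together, we obtain $W$ with probability $1-o(1)$.

By Eq. (6), a pair that has been compared in $r-1$ orders can now be compared in the last one. This settles all pairs that are not double.

By (d), a double pair $\{a,b\}$ is close in exactly two orders. Suppose that some pixel $c$ lies between $a$ and $b$ in one of them. The pairs $\{a,c\}$ and $\{c,b\}$ are not double, again by (d). Transitivity settles that order, and $W$ settles the other.

Only pairs adjacent in two orders remain, and $W$ leaves two possibilities for each. By (e), we obtain at most $2^{3r^2/\delta}$ candidates for the $r$ orders, one of which is correct.

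A guess is abandoned if some step cannot be carried out or if it produces more candidates than this. All the guesses together give a list of at most $K=K(r,\delta)$ candidates. Each defines an affine map by Eq. (5).

A map different from $E$ agrees with it on a uniform image with probability at most $1/2$, since a proper subgroup has index at least 2. The test images therefore eliminate all such maps, except with probability at most $K/L$. We output any survivor.

The total failure probability is $2\delta/3+o(1)$, which is at most $\delta$ for large $L$. The running time is dominated by a constant number of transitive closures, each of cost $O(L^3)$. This proves the first part of Theorem 4.

### 5.6. The lower bound

Suppose that an attack with $q$ images outputs a description of $E$ with probability at least $1/2$. Run the procedure above, with $\delta=1/4$, on that description. This needs no further access to the cipher.

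With probability at least $1/4$, the resulting list of at most $K$ candidates contains the true orders. A random member of the list is thus correct with probability at least $1/(4K)$.

On the other hand, the $q$ cipher-images take at most $256^{qL}$ values, while the orders are uniform among $(L!)^r$ possibilities. Therefore
$$\frac1{4K}\le\frac{256^{qL}}{(L!)^r},\qquad\text{and so}\qquad q\ge r\log_{256}\frac Le-\frac{\log_{256}(4K)}{L}.$$
This completes the proof of Theorem 4. ∎

## 6. Conclusions

The table compares the numbers of chosen images.

| Setting | Earlier attacks | This paper | Lower bound |
|---|---|---|---|
| One round, $256\times256$ | 6 [2], 5 [3] | 3 (success above 0.9), or 4 | 3 |
| One round, $512\times512$ | 5 [3] | 4 | 3 |
| One round, $3840\times2160$ | 6 [3] | 4 | 3 |
| Fixed $r\ge2$, random permutations | $L+1$ [6] | $O(\log L)$ | $r\log_{256}(L/e)-o(1)$ |

The results have three limits. First, the lower bounds do not exclude an attack that exploits the logistic map itself. Second, for the larger images we have not decided between three and four. Third, Theorem 4 is asymptotic. Its constant in the number of images is $r^{O(r^2)}$ for fixed $\delta$, and its constant in the running time is larger still. It also assumes uniform permutations, so it does not cover the repetition of the row-structured shuffle of [1].

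For designers, Theorem 4 shows that a better chaotic generator cannot repair this architecture. Even with ideal permutations and arbitrary keystreams, any fixed number of rounds of Eq. (1) is broken with logarithmically many chosen images.
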